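\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[DeepONets and the curse of dimensionality]{Convergence rate of DeepONets for nonlinear advection-diffusion equations and the curse of dimensionality}
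\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when DeepONets approximate solution operators of nonlinear advection-diffusion-reaction equations without the curse of dimensionality. For diffusion of strength $\kappa>0$, accuracy $\eps$ is reached by networks of size polynomial in $1/(\kappa\eps)$. This holds for fully nonlinear equations, with no bound on the regularity of the medium, and such networks can be assembled from polynomially many sample solutions without knowing the equation. The diffusion is essential. For inputs of smoothness $s$ in dimension $d\ge2$, the logarithm of the worst-case branch size has exact order $\min\{\log(1/(\kappa\eps)),\eps^{-d/s}\}$. Moreover, there is a single well-posed first-order equation, with coefficients that are H\"older continuous of every order below one, whose solution operator is nonexpansive and requires exponentially large networks at every depth. For Lipschitz coefficients the size is again polynomial.
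\end{abstract}
\maketitle

\section{Introduction}

Neural networks are increasingly used in place of numerical solvers when a differential equation has to be solved for many inputs. A network is fitted once to the solution operator and afterwards only evaluated. The approach goes back to \cite{ChenChen}, where operators are approximated by sums of products of two networks. The deep version of this architecture is the DeepONet \cite{Lu}, and the Fourier neural operator \cite{Li} is a widely used alternative.

Continuity of the operator guarantees that such approximations exist, but it does not make them affordable. The error bound for H\"older continuous operators in \cite[Theorem 3.3]{Deng} requires a size that is exponential in a power of $1/\eps$, where $\eps$ is the accuracy. In \cite{MhaskarHahm,LS} it is shown that this curse of dimensionality cannot be avoided for operators that are only Lipschitz or finitely differentiable, and \cite{KLMh} gives a similar bound for the number of training samples. The hard operators in these works are not solution operators of differential equations.

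For solution operators the picture has been favorable. In \cite{Deng}, algebraic rates are derived for Burgers equations from the Cole-Hopf transformation, and for linear advection-diffusion-reaction equations from a finite difference solver. The authors expect iterative schemes to carry this over to nonlinear and time-dependent problems, and they leave open the dependence on the number of training inputs. Later results use holomorphic dependence on the input \cite{LMK,MS,HSZ}, emulation of a convergent scheme \cite{KLMi}, or characteristics of smooth Hamilton-Jacobi equations \cite{LS}. Semilinear parabolic equations are treated by Picard iteration in \cite{FTO,TS,Sch}, where \cite{TS} includes generalization bounds and \cite{Sch} includes algebraic lower bounds. In \cite{BSS}, convex monotone semigroups are approximated by iterating a one-step operator. We refer to \cite{BFN} for a survey and for open questions on classes of operators beyond the holomorphic ones.

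Two basic questions remain. Does the solution operator of a well-posed equation always escape the curse? If not, which feature of the equation decides? We answer both for scalar equations that obey the comparison principle.

First, \emph{diffusion alone removes the curse}. Uniformly parabolic equations have DeepONets of polynomial size, which can be learned from polynomially many samples in polynomial time (Theorems \ref{thm:size} and \ref{thm:learn}). We need no convexity, no solution formula and no numerical scheme, and the bounds do not depend on how rapidly the medium oscillates. This generality seems out of reach of emulation: for elliptic equations, different smoothings of one measurable coefficient can even have different limits \cite{Nad}.

Second, \emph{without diffusion the curse does occur}. Every order-preserving operator that commutes with constants is, after normalization, a limit of solution operators of advection-dominated equations (Theorem \ref{thm:univ}). This leads to matching bounds for the logarithm of the worst-case branch size at all P\'eclet numbers (Theorem \ref{thm:sharp}). It also gives one fixed equation for which the generic exponential bound is essentially attained (Theorem \ref{thm:curse}). To our knowledge, this is the first well-posed equation with a Lipschitz solution operator that is proved to need exponentially large networks regardless of depth. No complexity-theoretic assumption is made.

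Several ingredients are borrowed. Our covering argument iterates a compactness estimate for differences of solutions, as is done in time for exponential attractors \cite{EMZ}; see also the dimension bounds in \cite{CM}. The time step of our network is McShane's extension formula \cite{McS}, which was used for learning in \cite{vLB}, and learning from local patches of solutions was proposed in \cite{Jiao}. Min-max representations of monotone operators and their relation to erosion and dilation are classical \cite{Mat,Evans,AGLM}. A closure theorem in the spirit of Theorem \ref{thm:univ} is known for linear diffusion with high contrast \cite{CES}. Lower bounds through the VC dimension follow \cite{Yar,LS}.

Section \ref{sec:main} states the results. Section \ref{sec:upper} describes the network for equations with diffusion, and Section \ref{sec:lower} describes the hard equations. The proofs are in Section \ref{sec:proofs}, and the appendices record the results that we quote.

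\section{Main results}\label{sec:main}

Functions on $\bT^d=\Real^d/\mathbb Z^d$ are regarded as periodic functions on $\Real^d$. We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms of vectors, $\norm{\cdot}$ for the supremum norm of functions, and $z^\pm=\max(\pm z,0)$. Fix $s>0$ and put $\sigma=\min(s,1)$. Let $\cS$ be the closed unit ball of the H\"older space $C^s(\bT^d)$, which means $C^{s-1,1}$ if $s$ is an integer. The norm is chosen so that $\norm v\le1$ and $|v(x)-v(y)|\le|x-y|_\infty^\sigma$ for $v\in\cS$.

A DeepONet is an operator of the form
\begin{equation}\label{eq:don}
\cG_\bN(v)(x,t)=\sum_{k=1}^p\underbrace{g_k^{\cN}(\mathbf v_m)}_{branch}\ \underbrace{f_k^{\cN}(x,t)}_{trunk},
\end{equation}
with the following conventions.\\
a) The vector $\mathbf v_m$ consists of $m$ linear functionals of $v$, called sensors.\\
b) The branch $g^\cN:\Real^m\to\Real^p$ and the trunks $f_k^\cN$ are ReLU networks of any depth.\\
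c) The size of a network is the number of its nonzero weights and biases.

Our upper bounds use point values as sensors. Our lower bounds concern the branch, and they hold for arbitrary linear sensors and arbitrary continuous trunks.

\subsection{Framework of analysis}
An input is a pair $v=(u_0,a)\in V:=\cS\times\cS^q$, which consists of an initial value and $q\ge0$ coefficient fields. Consider the equation
\begin{equation}\label{eq:pde}
u_t+F(x,t,a(x),u,\nabla u,D^2u)=0\quad\text{in }\bT^d\times(0,T),\qquad u(\cdot,0)=u_0 .
\end{equation}
Solutions are continuous viscosity solutions \cite{CIL}. Fix $\Lambda\ge1$, and let $\cM(X)=\sup\{\operatorname{tr}(AX):I\le A\le\Lambda I\}$ for symmetric matrices $X$.

\begin{defn}\label{def:class}
For $0\le\kappa\le1$ and $T\ge1$, the class $\cE(\kappa,T)$ consists of the continuous $F$ with the following two properties.

\noindent{\rm(F1)} For all arguments, $|F(x,t,0,0,0,0)|\le1$ and
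\begin{multline*}
F(x,t,a,z,\bp,X)-F(x,t,a',z',\bp',X')\\
\le\kappa\cM(X'-X)+|\bp-\bp'|+(z-z')^++|a-a'|_\infty .
\end{multline*}
{\rm(F2)} For each input, \eqref{eq:pde} has a solution, and the comparison principle holds for continuous sub- and supersolutions on every product of a cube and a time interval.
\end{defn}

Condition (F1) says that the diffusion lies between $\kappa$ and $\Lambda\kappa$, that the advection speed is at most one, and that the reaction is monotone. Thus $1/\kappa$ is a P\'eclet number. Condition (F2) is qualitative. It holds, for instance, for Bellman and Isaacs operators whose coefficients are Lipschitz in $x$ \cite{CIL}, and their Lipschitz constants enter none of our bounds.

The solution is unique by Lemma \ref{lem:diff}. The solution operator is $\cG(v)=u\in C(\bT^d\times[0,T])$, and the error of a DeepONet is $\sup_{v\in V}\norm{\cG(v)-\cG_\bN(v)}$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d,s,q,\Lambda$.

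\begin{rem}
Other Lipschitz constants in {\rm(F1)} are reduced to one by rescaling time. A reaction that is Lipschitz but not monotone is made monotone by passing to $e^{-Lt}u$, at the price of a factor $e^{LT}$ in the error. When $u$ and $\nabla u$ are bounded a priori, $F$ may be truncated outside their range. This covers the Burgers equation in potential form, and also advection and reaction coefficients as inputs.
\end{rem}

\subsection{Equations with diffusion}
For $\kappa,\eps\in(0,1]$ and $T\ge1$, put $P=2T/(\kappa\eps)$. The next two theorems hold in every dimension $d\ge1$.

\begin{thm}[\textbf{Polynomial size}]\label{thm:size}
For every $F\in\cE(\kappa,T)$ there is a DeepONet with error at most $\eps$ such that $m$, $p$ and the branch size are at most $P^C$, and each trunk has size at most $C$.
\end{thm}

\begin{thm}[\textbf{Polynomial data and training cost}]\label{thm:learn}
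There are a space-time grid with at most $P^C$ nodes and an explicit rule, both independent of $F$, with the following property. The rule takes the grid values of $n$ pairs $(v^k,\cG(v^k))$, each known up to an error $P^{-C}$, and returns a DeepONet $\cG_\bN$ in at most $(nP)^C$ operations. If $F\in\cE(\kappa,T)$ and $v^1,\dots,v^n,v$ are drawn independently from any Borel probability measure on $V$, then
\[
\operatorname{Prob}\big(\norm{\cG(v)-\cG_\bN(v)}>\eps\big)\le P^C/n .
\]
\end{thm}

\subsection{Advection-dominated equations}
From here on in this section, $d\ge2$ and $q=0$, so that $V=\cS$. Consider
\begin{equation}\label{eq:G}
u_t+\bb\cdot\nabla u+\gamma|\nabla u|=\kappa\Delta u+f,\qquad u(\cdot,0)=v,\qquad |\bb|+|\gamma|\le1,\quad|f|\le1 .
\end{equation}
The level sets of $u$ are carried by the flow $\bb$ and move with normal speed $\gamma$. For smooth coefficients, this equation belongs to $\cE(\kappa,T)$. Its solution operator preserves order and commutes with the addition of constants. In the limit of small diffusion there is no further constraint, apart from a normalization.

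\begin{thm}[\textbf{Universality}]\label{thm:univ}
There is a time $T_0=T_0(d)$ with the following property. Let $\Psi:C(\bT^d)\to C(\bT^d)$ be order-preserving, with $\norm{\Psi(0)}\le1$ and $\Psi(v+z)=\Psi(v)+z$ for $z\in\Real$. Let $\mathcal K$ be a compact subset of the unit ball of $C(\bT^d)$, and let $\eps>0$. Then there are smooth $\bb(x,t)$, $\gamma(t)$, $f(x,t)$ and a number $\kappa_0>0$ such that the solution of \eqref{eq:G} satisfies
\[
\norm{u(\cdot,T_0)-\Psi(v)}\le\eps\qquad\text{for all }v\in\mathcal K\text{ and }0\le\kappa\le\kappa_0 .
\]
\end{thm}

Let $W(\eps,\kappa)$ be the smallest number such that every $F\in\cE(\kappa,1)$ has a DeepONet with error at most $\eps$ and branch size at most $W(\eps,\kappa)$.

\begin{thm}[\textbf{Dependence on the P\'eclet number}]\label{thm:sharp}
For all $0\le\kappa\le1$ and $0<\eps\le c$,
\[
c\min\Big\{\log\frac1{\kappa\eps},\ \eps^{-d/s}\Big\}\le\log W(\eps,\kappa)\le C\min\Big\{\log\frac1{\kappa\eps},\ \eps^{-d/s}\Big\},
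\]
where $\log(1/0)=\infty$. For $\kappa\le\eps^C$, the lower bound already applies to a single value $u(x,1)$ for an equation \eqref{eq:G} with smooth coefficients and $f=0$.
\end{thm}

Thus the worst-case size grows like a power of the P\'eclet number until it reaches the size needed for a generic Lipschitz operator.

\subsection{A first-order equation with the curse of dimensionality}
In Theorem \ref{thm:sharp} the hard equation depends on $\eps$. The next equation is hard for all $\eps$ and all $s$. Put $\omega(r)=r\log^2(e^2/r)$ for $0<r\le1$.

\begin{thm}[\textbf{Exponential size for one equation}]\label{thm:curse}
There are $\bb$ and $\gamma$ on $\bT^d\times[0,1]$, with $|\bb|+|\gamma|\le1$, which are Lipschitz in $t$ and have modulus of continuity $C\omega$ in $x$, such that the following holds.
\begin{enumerate}
\item[(i)] The problem $u_t+\bb\cdot\nabla u+\gamma|\nabla u|=0$, $u(\cdot,0)=v$, has a unique solution for every $v\in C(\bT^d)$. Its solution operator preserves order and satisfies $\norm{\cG(v)-\cG(v')}\le\norm{v-v'}$.
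\item[(ii)] For every $s>0$ and $0<\eps\le c$, any DeepONet with
\[
\sup_{v\in\cS}\norm{\cG(v)(\cdot,1)-\cG_\bN(v)(\cdot,1)}_{L^1(\bT^d)}\le\eps
\]
has branch size at least $\exp\big(c\,\eps^{-d/s}|\log\eps|^{-C}\big)$. Branch size $\exp(C\eps^{-d/s})$ suffices, even in the supremum norm.
\end{enumerate}
\end{thm}

These coefficients are H\"older continuous of every order below one. With Lipschitz coefficients there is no such example.

\begin{cor}\label{cor:lip}
Let $H(x,t,\bp)$ be continuous and $1$-Lipschitz in $\bp$, with $|H(x,t,0)|\le1$ and
\begin{equation}\label{eq:Hlip}
|H(x,t,\bp)-H(y,t,\bp)|\le L|x-y|(1+|\bp|).
\end{equation}
For all $0\le\kappa\le1$ and $0<\eps\le1$, the equation $u_t+H(x,t,\nabla u)=\kappa\Delta u$ on $[0,1]$ has a DeepONet with error at most $\eps$ and total size at most $(2/\eps)^{C}$. Here $C$ depends only on $d,s,L$.
\end{cor}

\section{Error of operator approximation: equations with diffusion}\label{sec:upper}

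The set of all solutions has exponentially large covering numbers. The main observation is that its restriction to a small cube has polynomial covering numbers, even at an accuracy finer than one time step. Each local time step can then be read from a table of polynomial length.

Throughout this section $F\in\cE(\kappa,T)$, and $u,u'$ are solutions with inputs $(u_0,a),(u_0',a')\in V$. We use the equation only through the operator
\[
\cL w=w_t-\kappa\cM(D^2w)-|\nabla w| .
\]

\begin{lem}\label{lem:diff}
Let $0\le\kappa\le1$. Each of the functions $w=\pm(u-u')$ satisfies $\cL w\le w^-+|a-a'|_\infty$ in the viscosity sense. Moreover,
\[
\norm u\le3T,\qquad\cL(\pm u)\le5T,\qquad\norm{u-u'}\le\norm{u_0-u_0'}+T\sup_x|a-a'|_\infty .
\]
\end{lem}

\begin{lem}[Locality]\label{lem:local}
Let $\tau\le1$, $K\ge0$ and $B=\{y:|y-x|_\infty\le\rho\}$. Suppose that $w\le6T$ is continuous on $B\times[t,t+\tau]$ and satisfies $\cL w\le w^-+K$ in the interior. Then
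\[
w(x,t+\tau)\le\max_B w^+(\cdot,t)+K\tau+CTe^{-\rho/\sqrt\tau}.
\]
\end{lem}

Now let $\kappa>0$. Fix $0<t_*\le1/2$, put $r_0=\kappa t_*$, and define the cylinders
\[
\cC_r(x,t)=\{y:|y-x|_\infty\le r\}\times[t-r^2/\kappa,\,t].
\]
For $t\ge t_*$ and $r\le r_0$, they lie in $\{t\ge0\}$. Let $\beta\in(0,1]$ be the exponent in Theorem \ref{thm:KS}.

\begin{lem}[Continuity]\label{lem:cont}
For all $x$ and $y$,
\begin{align}
|u(x,t)-u_0(x)|&\le CT\,t^{\sigma/4}&&\text{if }t\le1,\label{eq:init}\\
|u(x,t)-u(y,t')|&\le CTr_0^{-2}\big(|x-y|_\infty+|t-t'|\big)^\beta&&\text{if }t\ge t_*\text{ and }t'\le t.\label{eq:holder}
\end{align}
\end{lem}

\begin{lem}[Local covering]\label{lem:cover}
Let $t\ge t_*$, $x\in\bT^d$, and $\rho=2^{-l_*}r_0$ with an integer $l_*\ge0$. Then $V$ has a partition into at most $\rho^{-C}$ Borel sets such that any two inputs in the same set satisfy
\[
|a(x)-a'(x)|_\infty\le\rho^\sigma,\qquad|u-u'|\le6T(\rho/r_0)^{2+\sigma}\quad\text{on }\cC_\rho(x,t).
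\]
\end{lem}

\subsection{The network}
With $\rho$ as in Lemma \ref{lem:cover}, set
\[
J=\lceil T\rho^{-2-\sigma/2}\rceil,\qquad\tau=T/J,\qquad t_j=j\tau,\qquad h=1/\lceil\rho^{-3/\beta}\rceil .
\]
The power $2+\sigma/2$ is larger than $2$, so little information crosses a cube of radius $\rho$ in one step. It is smaller than $2+\sigma$, so the errors from Lemma \ref{lem:cover} have a small sum over all steps.

Let $\Gamma$ be the uniform grid on $\bT^d$ with spacing $h$, and let $j_*$ be the first index with $t_{j_*}\ge t_*$. Take training inputs $v^k=(u_0^k,a^k)\in V$ with solutions $u^k$, $1\le k\le n$. For $x\in\Gamma$, let $\hat u_j^k(x)$ and $\hat a^k(x)$ be within $\rho^3$ of $u^k(x,t_j)$ and $a^k(x)$. For a new input $v=(u_0,a)$, put $U_j=u_0|_\Gamma$ for $j\le j_*$. For $j\ge j_*$, put
\begin{equation}\label{eq:step}
U_{j+1}(x)=\min_{k}\Big\{\hat u^k_{j+1}(x)+\max_{\substack{y\in\Gamma\\|y-x|_\infty\le\rho}}|U_j(y)-\hat u_j^k(y)|+\tau|a(x)-\hat a^k(x)|_\infty\Big\}.
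\end{equation}
The branch has the outputs $U_j(x)$. The trunks are the piecewise linear nodal functions of the standard triangulation of the space-time grid, so $\cG_\bN(v)$ interpolates these outputs.

Maxima, minima and absolute values are computed exactly by ReLU networks, and a value $z=z^+-z^-$ can be passed through a layer. Hence the branch has size at most $(nT/\rho)^C$, and the data appear in it as biases. Each trunk has size at most $C$ \cite{He}: in grid units $\xi\in\Real^{d+1}$ centered at its node, it equals $(1-\max_i\xi_i^+-\max_i\xi_i^-)^+$.

We call $v$ \emph{covered} if, for each node $(x,t_j)$ with $j\ge j_*$, some $v^k$ lies in the same set as $v$ in the partition of Lemma \ref{lem:cover}. The index $k$ may depend on the node.

\begin{thm}\label{thm:error}
If $v$ is covered, then
\[
\norm{\cG(v)-\cG_\bN(v)}\le CT\,t_*^{\sigma/4}+CT^2r_0^{-3}\big(\rho^{\sigma/2}+\rho^\beta\big).
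\]
\end{thm}

\section{Lower bounds for solution operators of advection-dominated equations}\label{sec:lower}

\subsection{Equations that evaluate min-max formulas}
Let $d\ge2$ and $N\ge2$. Divide $\bT^d$ into closed cubes $Y$ of side $1/N$, and write $Y'\sim Y$ if $Y'\cap Y\ne\emptyset$. For each $Y$ and $1\le k,i\le N$, choose $x_{Yki}\in\bT^d$ and $\alpha_{Yki}\in[-3,3]$. Define
\begin{equation}\label{eq:formula}
\Phi_Y(v)=\min_{k}\max_{i}\big(v(x_{Yki})+\alpha_{Yki}\big).
\end{equation}
Let $\omega_v$ denote the modulus of continuity of $v$ with respect to $|\cdot|_\infty$.

\begin{thm}\label{thm:compile}
There are integers $T_0$ and $C_0$, depending only on $d$, with the following property. For any formulas \eqref{eq:formula} there are smooth coefficients $\bb(x,t)$, $\gamma(t)$, $f(x,t)$ in \eqref{eq:G} such that
\[
\min_{Y'\sim Y}\Phi_{Y'}(v)-\eta\le u(x,T_0)\le\Phi_Y(v)+\eta,\qquad\eta=\omega_v(1/N)+N^{C_0}\sqrt\kappa,
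\]
for all $x\in Y$, $0\le\kappa\le1$ and continuous $v$ with $\norm v\le1$. The coefficients vanish for $t$ near $0$ and $T_0$, and $f=0$ if all $\alpha_{Yki}$ vanish.
\end{thm}

The flow first writes the terms of the formulas into the cells of a fine grid. The normal motion then takes the maxima and minima, and it also removes the uncontrolled values between the cells.

\subsection{Hard Boolean functions}
Fix a smooth $\phi$ supported in $(-\frac12,\frac12)^d$ with $0\le\phi\le1=\phi(0)$. For an even integer $\mu$, divide $[0,1]^d$ into $M=\mu^d$ equal cubes with centers $x_i$. For $\bz\in\Real^M$, let $v_\bz$ be the periodic function that equals $z_i\phi(\mu(x-x_i))$ on the $i$-th cube. If $|\bz|_\infty\le1$, then $\norm{v_\bz}_{C^s}\le C\mu^s$, and $v_\bz$ is $C\mu$-Lipschitz.

\begin{lem}\label{lem:hard}
There are $c_1,C_1>0$, depending only on $d$, with the following property. For each integer $N$ with $C_1M^4\le N\le2^{M/2}$, there are a set $Z\subset\{0,1\}^M$, a function $\mathsf B:Z\to\{0,1\}$, and coefficients as in Theorem \ref{thm:compile} with $f=0$, such that:
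\begin{enumerate}
\item[(i)] the solution of \eqref{eq:G} with $v=v_\bz$ satisfies $\norm{u(\cdot,T_0)-\mathsf B(\bz)}\le1/8$ for all $\bz\in Z$ and $0\le\kappa\le N^{-C_1}$;
\item[(ii)] every ReLU network $g:\Real^M\to\Real$ with $|g-\mathsf B|<1/2$ on $Z$ has more than $c_1N^{1/4}$ hidden neurons.
\end{enumerate}
\end{lem}

Part (ii) applies to DeepONets as follows. Suppose that the input depends linearly on $\bz$, and apply a linear functional to the output of \eqref{eq:don}. The sensors merge into the first affine layer, and the trunks merge into the last. The result is a ReLU network in $\bz$ with the same hidden neurons as the branch. After neurons with no nonzero incoming weight or bias are deleted, their number is at most the branch size.

\begin{rem}
Since only neurons are counted, the lower bounds from Lemma \ref{lem:hard} also hold for convolutional and Fourier neural operators with ReLU activation on a grid, if neurons are counted at every grid point.
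\end{rem}

\subsection{Concluding remarks}
The exponents $C$ in Theorems \ref{thm:size} and \ref{thm:learn} come from the Krylov-Safonov constants, and we do not claim that they are of practical size. Theorem \ref{thm:sharp} determines $\log W$ only up to constant factors. Theorem \ref{thm:learn} uses samples at intermediate times, as a time-stepping solver would supply them.

The hard equations have time-dependent coefficients, which are selected by a counting argument. They show that well-posedness, the maximum principle and finite speed of propagation do not together rule out the curse. They do not suggest that typical equations suffer from it. We do not know whether such an equation exists for $d=1$.

\section{Proofs}\label{sec:proofs}

We use the following barrier principle on cylinders and on the torus. Suppose that $\cL w\le w^-+K$, that $\varphi\ge0$ is smooth with $\cL\varphi\ge K$, and that $w\le\varphi$ on the parabolic boundary. Then $w\le\varphi$. Indeed, let $t_1$ be the final time. If the claim failed, $w-\varphi-\delta/(t_1-t)$ would have a positive interior maximum for small $\delta>0$. There $w^-=0$, so $\cL\varphi+\delta/(t_1-t)^2\le K$, which is impossible.

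\subsection{Proofs of Lemmas \ref{lem:diff}--\ref{lem:cont}}

\begin{proof}[Proof of Lemma \ref{lem:diff}]
By symmetry we may take $w=u-u'$. Suppose that a smooth $\varphi$ touches $w$ from above at a point where $\cL\varphi>\varphi^-+|a-a'|_\infty$. We may assume that the contact is strict. Choose a small cylinder around the point, and then a small $\delta>0$, such that $\cL\varphi>(\varphi-\delta)^-+|a-a'|_\infty$ in the cylinder and $w\le\varphi-\delta$ on its boundary. By (F1), $u'+\varphi-\delta$ is a supersolution there of the equation for $u$. By (F2), $w\le\varphi-\delta$ in the cylinder, which is false at the contact point.

Next, comparing $F$ with $F(x,t,0,0,0,0)$ in (F1) gives $\cL(\pm u)\le(\pm u)^-+2$. The barrier $1+2t$ gives $\norm u\le3T$, and hence $\cL(\pm u)\le5T$. The last estimate follows from the barrier $\norm{u_0-u_0'}+t\sup_x|a-a'|_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
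Let $\lambda=\tau^{-1/2}\ge1$ and
\[
\psi(y,t')=e^{(\Lambda+1)\lambda^2(t'-t)}\sum_{i=1}^d\cosh\lambda(y_i-x_i).
\]
Then $\cL\psi\ge\big((\Lambda+1)\lambda^2-\kappa\Lambda\lambda^2-\lambda\big)\psi\ge0$, and $\psi\ge e^{\lambda\rho}/2$ for $y\in\partial B$. So
\[
\max_Bw^+(\cdot,t)+K(t'-t)+12Te^{-\lambda\rho}\psi
\]
is a barrier. Evaluate it at $(x,t+\tau)$, where $\psi=de^{\Lambda+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Apply Lemma \ref{lem:local} to $\pm(u-u_0(x))$ on $[0,t]$, with $K=5T$ and $\rho=t^{1/4}$. This gives the bound $t^{\sigma/4}+5Tt+CTe^{-t^{-1/4}}$, and hence \eqref{eq:init}.

For $t\ge t_*$ and $r\le r_0$, consider the rescaling
\begin{equation}\label{eq:rescale}
\tilde w(\xi,\vartheta)=w(x+r\xi,\ t+r^2\vartheta/\kappa).
\end{equation}
It maps $\cC_r(x,t)$ and $\cC_{r/2}(x,t)$ to the two cylinders in Theorem \ref{thm:KS}. Since $r/\kappa\le1$, the inequality $\cL w\le K$ implies
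\[
\tilde w_\vartheta-\cM(D^2\tilde w)-|\nabla\tilde w|\le Kr^2/\kappa .
\]
Theorem \ref{thm:KS} with $w=u$ and $r=r_0$ now gives \eqref{eq:holder} for $(y,t')\in\cC_{r_0/2}(x,t)$. For other points $|x-y|_\infty+|t-t'|\ge r_0^2/4$, and \eqref{eq:holder} follows from $\norm u\le3T$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cover}}
\begin{proof}
Put $r_l=2^{-l}r_0$ and $\delta_l=6T\,2^{-l(2+\sigma)}$. First split $V$ into at most $(3\rho^{-\sigma})^q$ Borel sets, on each of which $a(x)$ varies by at most $\rho^\sigma$. Two inputs in the same set satisfy $|a-a'|_\infty\le3r_l^\sigma$ on $\cC_{r_l}(x,t)$ for all $l\le l_*$. They also satisfy $|u-u'|\le\delta_0$ on $\cC_{r_0}(x,t)$.

We refine the partition by induction on $l<l_*$. Suppose that $|u-u'|\le\delta_l$ on $\cC_{r_l}(x,t)$ for any two inputs in one set. Fix one input in this set, with solution $u'$, and let $w=u-u'$ for any other. By Lemma \ref{lem:diff}, $\cL(\pm w)\le K:=\delta_l+3r_l^\sigma$ in this cylinder. Since $r_0\le\kappa\le1$,
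\[
Kr_l^2/\kappa\le\delta_l+3\cdot2^{-l(2+\sigma)}\le2\delta_l .
\]
Apply \eqref{eq:rescale} with $r=r_l$. By Theorem \ref{thm:KS}, $\tilde w/\delta_l$ lies in a ball of $C^\beta$ on the half cylinder, whose radius depends only on $d$ and $\Lambda$. This ball is compact in the supremum norm, so it splits into $A=A(d,\Lambda)$ Borel sets of diameter at most $1/8$. Split the set of inputs accordingly. The new sets are Borel because $\cG$ is continuous. Within each of them, solutions differ by at most $\delta_l/8\le\delta_{l+1}$ on $\cC_{r_{l+1}}(x,t)$.

After $l_*$ steps there are at most $(3\rho^{-\sigma})^qA^{l_*}$ sets. This is at most $\rho^{-C}$, because $2^{l_*}\le1/\rho$ and $\rho\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:error}}
\begin{proof}
Let $e_j=\max_\Gamma|U_j-u(\cdot,t_j)|$. Since $\tau\le t_*$, we have $t_{j_*}\le2t_*$. So $e_j\le CTt_*^{\sigma/4}$ for $j\le j_*$, by \eqref{eq:init}.

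Fix $j\ge j_*$ and $x\in\Gamma$, and put
\[
D_k=\max_{y\in\Gamma,\ |y-x|_\infty\le\rho}|u(y,t_j)-u^k(y,t_j)|+\tau|a(x)-a^k(x)|_\infty .
\]
Apply Lemma \ref{lem:local} to $\pm(u-u^k)$ with $K=|a(x)-a^k(x)|_\infty+2\rho^\sigma$. Use \eqref{eq:holder} and $h^\beta\le\rho^3$ to pass from the cube to its grid points. For every $k$ we obtain
\begin{equation}\label{eq:onestep}
|u(x,t_{j+1})-u^k(x,t_{j+1})|\le D_k+\zeta,
\end{equation}
where
\[
\zeta=CTr_0^{-2}\rho^3+2\tau\rho^\sigma+CTe^{-\rho^{-\sigma/4}} .
\]
The $k$-th term of the minimum in \eqref{eq:step} differs from $u^k(x,t_{j+1})+D_k$ by at most $e_j+3\rho^3$. By \eqref{eq:onestep}, every term is at least $u(x,t_{j+1})-e_j-3\rho^3-\zeta$, and the $k$-th term is at most $u(x,t_{j+1})+2D_k+e_j+3\rho^3+\zeta$. Since $v$ is covered, some $k$ has $D_k\le6Tr_0^{-3}\rho^{2+\sigma}+\tau\rho^\sigma$. Therefore
\[
e_{j+1}\le e_j+CTr_0^{-3}\rho^{2+\sigma}+4\tau\rho^\sigma ,
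\]
where we used $\rho^3\le\rho^{2+\sigma}$ and $e^{-\rho^{-\sigma/4}}\le C\rho^3$. Summing over at most $J\le2T\rho^{-2-\sigma/2}$ steps gives
\[
\max_je_j\le CTt_*^{\sigma/4}+CT^2r_0^{-3}\rho^{\sigma/2}.
\]

Linear interpolation adds at most the oscillation of $u$ on a grid cell. If the cell reaches $\{t\ge t_*\}$, this is at most $CTr_0^{-2}\rho^\beta$ by \eqref{eq:holder}. Otherwise it is at most $CTt_*^{\sigma/4}+\rho^\sigma$ by \eqref{eq:init}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:size} and \ref{thm:learn} and Corollary \ref{cor:lip}}
\begin{proof}[Proof of Theorems \ref{thm:size} and \ref{thm:learn}]
Choose $t_*=P^{-C}$ so that the first term in Theorem \ref{thm:error} is at most $\eps/2$. Then take the largest $\rho=2^{-l_*}r_0$ for which the second term is at most $\eps/2$. With a larger $C$ we have $\rho\ge P^{-C}$. So the number of nodes, and the number of sets in each partition, are at most $P^C$. The parameters $t_*$ and $\rho$ do not depend on $F$.

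For Theorem \ref{thm:size}, take one training input from each nonempty set of each partition. Then $n\le P^C$ and every $v\in V$ is covered.

For Theorem \ref{thm:learn}, the rule is \eqref{eq:step}. Consider one partition, whose sets have probabilities $\pi_1,\dots,\pi_A$. The probability that the set containing $v$ contains no training input is
\[
\sum_{i=1}^A\pi_i(1-\pi_i)^n\le A/n .
\]
Summing over the nodes shows that $v$ is covered except with probability $P^C/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lip}]
Here constants may depend on $L$. Mollifying $u_0\in\cS$ at scale $\sqrt\kappa$ changes it by at most $C\kappa^{\sigma/2}$ and makes it $C\kappa^{(\sigma-1)/2}$-Lipschitz. By nonexpansiveness and Theorem \ref{thm:VV}, the solutions with viscosity $\kappa$ and $0$ differ by at most $C\kappa^{\sigma/2}$. Hence replacing $\kappa$ by $\max(\kappa,c\eps^{2/\sigma})$ changes the solution by at most $\eps/2$. Apply Theorem \ref{thm:size} to the new equation with accuracy $\eps/2$.
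\end{proof}

\subsection{Proof of Theorem \ref{thm:compile}}
Put $\theta=1/(12d)$. Fix a smooth $\chi$ with $0\le\chi\le1$ that equals one on $[-1,1]^d$ and has compact support in $(-1-\theta,1+\theta)^d$.

\begin{proof}
All constants in this proof depend only on $d$.

\emph{Step 1: the grids.} Let $N'=2(d+1)N$. Divide each $Y$ into closed \emph{blocks} of side $h_1=1/(NN')$, and each block into closed \emph{cells} of side $h_0=h_1/N'$. Label the blocks by $k\in\{1,\dots,N\}$ and the cells by $i\in\{1,\dots,N\}$, in both cases according to their position modulo $N$ in the first coordinate direction. To a cell $Q$ with label $i$, in a block with label $k$ inside $Y$, assign
\[
x_Q=x_{Yki},\qquad\alpha_Q=\alpha_{Yki},\qquad v_Q=v(x_Q)+\alpha_Q\in[-4,4].
\]
The \emph{core} of $Q$ consists of its points at distance at least $3\theta h_0$ from $\partial Q$. Put
\[
R_0=3\sqrt d\,\theta h_0,\qquad R_1=(N+d)h_0<\frac{h_1}2,\qquad R_2=(N+d)h_1<\frac1{2N}.
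\]
Let $E_Rg(x)$ and $D_Rg(x)$ be the minimum and the maximum of $g$ on the closed Euclidean ball of radius $R$ about $x$. We claim that if $g$ is continuous and equals $v_Q$ on the core of each $Q$, then
\begin{equation}\label{eq:filter}
\min_{Y'\sim Y}\Phi_{Y'}(v)\le E_{R_2}D_{R_1}E_{R_0}g\le\Phi_Y(v)\qquad\text{on }Y .
\end{equation}

Every point of $Q$ is within $R_0$ of the core, and the ball of radius $R_0$ about the center lies in the core. So $E_{R_0}g\le v_Q$ on $Q$, with equality at the center.

For a block $B$, let $v_B=\max_{Q\subset B}v_Q$. Every point of $B$ is within $R_1$ of the centers of cells in $B$ with all $N$ labels. The ball of radius $R_1$ about the center of $B$ lies in $B$. So $D_{R_1}E_{R_0}g\ge v_B$ on $B$, with equality at the center.

Finally, $\Phi_Y(v)=\min_{B\subset Y}v_B$. A ball of radius $R_2$ about a point of $Y$ contains the centers of blocks in $Y$ with all $N$ labels, and it meets only cubes $Y'\sim Y$. This proves \eqref{eq:filter}.

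\emph{Step 2: paths without collisions.} Represent $x_Q$ and the center $o_Q$ of $Q$ in $[0,1]^d$. Let $\rho_0=c\,h_0^{2d+3}$ with $c$ small. We choose points $y_Q$ with $|y_Q-x_Q|_\infty\le1/(2N)$ such that the paths
\[
y_Q(\lambda)=(1-\lambda)y_Q+\lambda o_Q,\qquad0\le\lambda\le1,
\]
are more than $4\rho_0$ apart on $\bT^d$, in the norm $|\cdot|_\infty$, at each $\lambda$.

The speeds are at most $2$ in this norm, and the end points are at least $h_0$ apart. So the condition always holds for $\lambda\ge1-h_0/8$. For the other values of $\lambda$, choose the $y_Q$ one at a time. A collision with an earlier path $y_{Q'}$ means that $y_Q$ lies within $32\rho_0/h_0$ of one of the curves
\[
\lambda\mapsto\frac{y_{Q'}(\lambda)+\mathbf n-\lambda o_Q}{1-\lambda},\qquad0\le\lambda\le1-\frac{h_0}8,\quad\mathbf n\in\mathbb Z^d,\ |\mathbf n|_\infty\le2 .
\]
Each curve has length at most $Ch_0^{-2}$. Since $d\ge2$, its neighborhood has volume at most $Ch_0^{-2}(\rho_0/h_0)^{d-1}\le C\rho_0h_0^{-3}$. There are $h_0^{-d}$ cells, so the excluded volume is at most $Cc\,h_0^d<N^{-d}$. The admissible cube has volume $N^{-d}$, so $y_Q$ can be chosen.

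\emph{Step 3: transport.} On a time interval $[0,T_1]$ we move the cubes $y_Q(t)+\rho(t)[-1,1]^d$ as follows. First their centers run together along the paths of Step 2, while $\rho=\rho_0$. Then the centers rest at $o_Q$, while $\rho$ increases to $(\frac12-\theta)h_0$. The motion is smooth in $t$ and is at rest near both ends of the interval. At all times the cubes remain disjoint after enlargement by the factor $1+\theta$.

Choose a smooth $\psi$ with compact support in $(0,T_1)$, $0\le\psi\le1/3$ and $\int\psi=1$. On $[0,T_1]$ put $\gamma=0$ and
\[
\bb=\sum_Q\chi\Big(\frac{x-y_Q(t)}{\rho}\Big)\Big(\dot y_Q+\frac{\dot\rho}{\rho}\big(x-y_Q(t)\big)\Big),\qquad
f=\psi(t)\sum_Q\chi\Big(\frac{x-y_Q(t)}{\rho}\Big)\alpha_Q ,
\]
extended periodically. Then $|f|\le1$ and $|\bb|\le\max_Q|\dot y_Q|+2\sqrt d\,|\dot\rho|$. So $|\bb|\le1$ for a suitable integer $T_1=T_1(d)$. The maximum principle gives $|u|\le4$.

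For each $Q$, the function
\[
\tilde u(\xi,t)=u\big(y_Q(t)+\rho(t)\xi,\,t\big)-v(x_Q)-\alpha_Q\int_0^t\psi
\]
solves $\tilde u_t=\kappa\rho(t)^{-2}\Delta_\xi\tilde u$ on $[-1,1]^d$. It satisfies $|\tilde u|\le8$ and $|\tilde u(\cdot,0)|\le\omega_v(1/N)$. For $|\xi_0|_\infty\le1-2\theta$, compare $\pm\tilde u$ with the supersolution
\[
\omega_v(1/N)+2\theta^{-2}\big(|\xi-\xi_0|^2+2d\kappa t\rho_0^{-2}\big)
\]
and evaluate at $(\xi_0,T_1)$. Since $(\frac12-2\theta)/(\frac12-\theta)\le1-2\theta$, we get
\begin{equation}\label{eq:plateau}
|u(x,T_1)-v_Q|\le\eta_1:=\omega_v(1/N)+C\kappa\rho_0^{-2}
\end{equation}
for all $x\in Q$ with $\operatorname{dist}(x,\partial Q)\ge2\theta h_0$.

\emph{Step 4: normal motion.} Let $T_0=T_1+3$. On $[T_1,T_0]$ put $\bb=0$ and $f=0$. Let $\gamma(t)$ consist of three consecutive smooth bumps, each of one sign and bounded by one, with integrals $R_0$, $-R_1$ and $R_2$. For $\kappa=0$, the Hopf-Lax formula shows that the evolution over this interval is $E_{R_2}D_{R_1}E_{R_0}$.

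On each $Q$, let $g^\pm$ equal $v_Q$ on the core and $\pm4$ within distance $2\theta h_0$ of $\partial Q$, and let it be affine in $\operatorname{dist}(x,\partial Q)$ in between. These functions are $C/h_0$-Lipschitz on $\bT^d$. By \eqref{eq:plateau},
\[
g^--\eta_1\le u(\cdot,T_1)\le g^++\eta_1 .
\]
By Theorem \ref{thm:VV} with $L=0$, the viscosity changes the evolution of $g^\pm$ by at most $C\sqrt\kappa/h_0$. The comparison principle and \eqref{eq:filter} now give the claim, because $C\kappa\rho_0^{-2}+C\sqrt\kappa/h_0\le N^{C_0}\sqrt\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}
\begin{proof}
The hypotheses give $\Psi(v)\le\Psi(v')+\max(v-v')$. So $\Psi$ is nonexpansive, $\norm{\Psi(v)}\le2$ on $\mathcal K$, and $\mathcal K\cup\Psi(\mathcal K)$ has a common modulus of continuity $\bar\omega$.

Let $\delta=\eps/5$. For $N$ large we have $\bar\omega(2/N)\le\delta$, and we can choose a $\delta$-net $v_1,\dots,v_N$ of $\mathcal K$ and points $x_1,\dots,x_N$ with
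\[
\max(v-v')\le\max_i(v-v')(x_i)+\delta\qquad\text{for all }v,v'\in\mathcal K .
\]
Let $o_Y$ be the center of $Y$, and set $x_{Yki}=x_i$ and $\alpha_{Yki}=\Psi(v_k)(o_Y)-v_k(x_i)$. Then
\[
\Phi_Y(v)=\min_k\big\{\Psi(v_k)(o_Y)+\max_i(v-v_k)(x_i)\big\}.
\]
For $v\in\mathcal K$, every term is at least $\Psi(v)(o_Y)-\delta$. A term with $\norm{v-v_k}\le\delta$ is at most $\Psi(v)(o_Y)+2\delta$. Also $|x-o_{Y'}|_\infty\le2/N$ when $x\in Y\sim Y'$. Theorem \ref{thm:compile} therefore gives $\norm{u(\cdot,T_0)-\Psi(v)}\le4\delta+N^{C_0}\sqrt\kappa$. This is at most $\eps$ for small $\kappa$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:hard}}
\begin{proof}
Since $\binom M{M/2}\ge2^{M/2}$, we can choose a set $Z$ of $N$ vectors, each with exactly $M/2$ ones.

Every ReLU network with $M$ inputs and at most $W$ hidden neurons is an instance of one fixed architecture, in which each neuron and the output receive all inputs and all earlier neurons. This architecture has at most $(W+M+1)^2$ parameters, and it is evaluated with a proportional number of operations. By Theorem \ref{thm:GJ}, the sets $\{g>1/2\}$ form a class of VC dimension at most $C(W+M)^4$. For $W=\lfloor c_1N^{1/4}\rfloor$ this is less than $N$, if $c_1$ is small and $C_1$ is large. So some $\mathsf B:Z\to\{0,1\}$ satisfies (ii). It is not constant.

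For $\bz,\bz'\in Z$, we have $\max\{z_i:z_i'=0\}=0$ exactly when $\bz=\bz'$, since both vectors have the same number of ones. As $v_\bz(x_i)=z_i$, it follows that
\[
\mathsf B(\bz)=\min_{\bz'\in Z,\ \mathsf B(\bz')=0}\ \max_{i:\ z_i'=0}\ v_\bz(x_i)\qquad\text{for }\bz\in Z .
\]
After repeating terms, this is a formula \eqref{eq:formula} with all $\alpha_{Yki}=0$. Use it for every $Y$ in Theorem \ref{thm:compile}. The error is at most $C\mu/N+N^{C_0-C_1/2}$, which is at most $1/8$ for large $C_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
\begin{proof}
\emph{Upper bound.} Theorem \ref{thm:size} gives the first term of the minimum. For the second term we use only that $\cG$ is nonexpansive.

By Theorem \ref{thm:KT}, $\cS$ has an $\eps/4$-net $v_1,\dots,v_n$ with $n\le\exp(C\eps^{-d/s})$. Take as sensors the values on a grid of spacing $h$, where $h$ is the largest reciprocal of an integer with $2h^\sigma\le\eps/4$. Let $D_k$ be the maximum of $|v-v_k|$ on the grid, and put
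\[
\psi_k=\min\{1,(2-4D_k/\eps)^+\},\qquad g_k^\cN=\max_{j\le k}\psi_j-\max_{j<k}\psi_j ,
\]
where an empty maximum is zero. These functions form a ReLU network of size at most $(n/\eps)^C$. They are nonnegative, and their sum is one because some $D_k\le\eps/4$. If $g_k^\cN>0$, then $D_k<\eps/2$, and so $\norm{v-v_k}\le3\eps/4$. Trunks with $\norm{f_k^\cN-\cG(v_k)}\le\eps/4$ then give error at most $\eps$.

\emph{Lower bound.} Put $\delta=c\mu^{-s}$, with $c$ so small that $\delta v_\bz$ and $\delta v_\bz(T_0\,\cdot)$ lie in $\cS$ whenever $|\bz|_\infty\le1$. Take the largest even $\mu$ with $\delta\ge4\eps$. Then $M=\mu^d$ is of order $\eps^{-d/s}$.

A branch of size less than $M$ uses fewer than $M$ sensors. These all vanish on some $v_\bz$ with $|\bz|_\infty=1$. The network then cannot distinguish the inputs $0$ and $\delta v_\bz$, whose solutions differ by $\delta>2\eps$ at $t=0$. Hence $W(\eps,\kappa)\ge M$. This proves the lower bound when $\kappa>\eps^{C_2}$, for any fixed $C_2$.

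Now let $\kappa\le\eps^{C_2}$, and put
\[
N=\big\lfloor\min\{2^{M/2},(T_0\kappa)^{-1/C_1}\}\big\rfloor .
\]
If $C_2\ge1$ is large and $\eps$ is small, then $N\ge C_1M^4$. Let $u$ be the solution in Lemma \ref{lem:hard} with viscosity $T_0\kappa\le N^{-C_1}$. The function $\delta u(T_0x,T_0t)$ solves \eqref{eq:G} on $[0,1]$ with viscosity $\kappa$, coefficients $\bb(T_0x,T_0t)$ and $\gamma(T_0t)$, and $f=0$. If a DeepONet approximates its value at one point $(x,1)$ within $\eps$, then
\[
\big|\delta^{-1}\cG_\bN\big(\delta v_\bz(T_0\,\cdot)\big)(x,1)-\mathsf B(\bz)\big|\le\tfrac14+\tfrac18\qquad\text{for }\bz\in Z .
\]
So the branch size exceeds $c_1N^{1/4}$. Finally, $\log(c_1N^{1/4})\ge c\min\{M,\log(1/\kappa)\}$, and $2\log(1/\kappa)\ge\log(1/(\kappa\eps))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curse}}
\begin{proof}
We place the equations of Lemma \ref{lem:hard} in disjoint cubes. Each of them acts at a scale so small that its large derivatives are compatible with the modulus $\omega$.

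\emph{Step 1: localization.} For $n\ge n_0(d)$, apply Lemma \ref{lem:hard} with $\mu=2^n$, $M=2^{nd}$ and $N=2^{M/2}$. Regard the coefficients as functions on $\Real^d\times[0,T_0]$, and let $R=T_0+3$. Multiply them by a smooth cutoff with values in $[0,1]$, which equals one on $[1-R,R-1]^d$ and is supported in $(-R,R)^d$. Call the results $\bb_n$ and $\gamma_n$.

Let $\bar v_\bz$ equal $v_\bz$ on $[-R,R]^d$ and zero elsewhere. This function is smooth. The speed of propagation is at most one. So for $\kappa=0$, the solution with coefficients $\bb_n,\gamma_n$ and initial value $\bar v_\bz$ is still within $1/8$ of $\mathsf B(\bz)$ on $[-1,1]^d$ at time $T_0$.

\emph{Step 2: the coefficients.} Let
\[
\ell_n=\frac1{10n^2},\qquad o_n=\Big(\frac1n,0,\dots,0\Big),\qquad\Omega_n=o_n+\ell_n(-1-\theta,1+\theta)^d .
\]
These cubes have disjoint closures and accumulate only at the origin. Set $\bb=0$ and $\gamma=0$ outside them. In $\Omega_n$ we use a small number $\varrho_n<\ell_n/R$, to be fixed below, and three stages.

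For $t\in[\frac13,\frac23]$, put
\[
(\bb,\gamma)(x,t)=3T_0\varrho_n\,(\bb_n,\gamma_n)\Big(\frac{x-o_n}{\varrho_n},\ 3T_0\big(t-\tfrac13\big)\Big).
\]
On $[0,\frac13]$ and on $[\frac23,1]$, put $\gamma=0$ and
\[
\bb(x,t)=\dot\rho\,\chi(\xi)\,\xi,\qquad\xi=\frac{x-o_n}{\rho(t)} .
\]
This flow carries the cubes $o_n+\rho(t)[-1,1]^d$ onto one another by dilations. The radius decreases from $\ell_n$ to $R\varrho_n$ on the first interval and increases from $\varrho_n$ to $\ell_n$ on the last.

We take $\rho=\ell_n\exp(1-1/\zeta(t))$, where $\zeta$ is smooth and monotone on each of the two intervals, takes values in $(0,1]$, and is constant near their ends. We can arrange that $|\dot\zeta|+|\ddot\zeta|\le C$, independently of $n$ and $\varrho_n$. Since $1/\zeta=\log(e\ell_n/\rho)$,
\[
|\dot\rho|\le C\rho\log^2\frac{e\ell_n}\rho\le C\ell_n,\qquad|\ddot\rho|+\frac{\dot\rho^2}\rho\le C\rho\log^4\frac{e\ell_n}\rho\le C\ell_n .
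\]
So in the first and last stages $|\bb|+|\bb_t|\le C\ell_n$. Since $\omega$ is increasing, we also have, for $|x-y|\le1$,
\begin{equation}\label{eq:modulus}
|\bb(x,t)-\bb(y,t)|\le C\log^2(e/\rho)\min\{\rho,|x-y|\}\le C\omega(|x-y|).
\end{equation}

In the middle stage, the coefficients are bounded by $3T_0\varrho_n$. Their Lipschitz constant in $x$ does not depend on $\varrho_n$, and their time derivatives tend to zero with $\varrho_n$. Choose $\varrho_n$ so small that this Lipschitz constant is at most $\log^2(e/\varrho_n)$ and the time derivatives are at most one. Then \eqref{eq:modulus} holds for $\bb$ and $\gamma$ with $\rho=\varrho_n$.

In each $\Omega_n$ the coefficients are smooth, compactly supported and bounded by $C\ell_n$. The supports are disjoint, so the full coefficients have the stated regularity. For large $n_0$ they satisfy $|\bb|+|\gamma|\le1$. They do not depend on $s$.

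\emph{Step 3: well-posedness.} Keep only the cubes with index at most $n$. The coefficients are then smooth, so there is a unique solution. It equals $v$ outside these cubes. In $\Omega_j$, $j\le n$, it does not depend on $n$, and it lies between the minimum and the maximum of $v$ on $\overline{\Omega_j}$. As $n\to\infty$, these solutions converge uniformly because $v$ is continuous, and so do the coefficients. The limit is a solution by stability of viscosity solutions. It inherits order preservation and nonexpansiveness.

Conversely, any solution satisfies $u_t=0$, and hence $u=v$, away from the origin and the supports of the coefficients. This region includes each $\partial\Omega_n$. So $u$ is determined in $\Omega_n$ by the comparison principle for smooth coefficients, and at the origin by continuity. This proves (i). The upper bound in (ii) follows as in the proof of Theorem \ref{thm:sharp}.

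\emph{Step 4: the lower bound.} Let $\delta_n=c(2^{-n}\ell_n)^s$, with $c$ so small that the inputs
\[
v^\bz(x)=\delta_n\,\bar v_\bz\big(R(x-o_n)/\ell_n\big),\qquad\bz\in Z,
\]
lie in $\cS$. The corresponding solution vanishes outside $\Omega_n$ and takes values in $[0,\delta_n]$. At $t=\frac13$ it equals $\delta_n\bar v_\bz((x-o_n)/\varrho_n)$. At $t=\frac23$ it is within $\delta_n/8$ of $\delta_n\mathsf B(\bz)$ on $o_n+\varrho_n[-1,1]^d$, by Step 1 and scaling. At $t=1$ the same is true on $o_n+\ell_n[-1,1]^d$. Since $(1+\theta)^d-1\le e^{1/12}-1<1/8$,
\[
\Big|\frac1{\delta_n(2\ell_n)^d}\int_{\bT^d}\cG(v^\bz)(x,1)\,dx-\mathsf B(\bz)\Big|\le\frac14 .
\]
Suppose that the $L^1$ error of a DeepONet is at most
\[
\eps_n:=\delta_n(2\ell_n)^d/8=c\,2^{-ns}n^{-2s-2d}.
\]
Then the normalized integral of its output is within $3/8$ of $\mathsf B(\bz)$. By Lemma \ref{lem:hard}, its branch size exceeds $c_12^{M/8}$.

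Given a small $\eps$, take the largest $n$ with $\eps\le\eps_n$. Then $n\le C|\log\eps|$ and $\eps_{n+1}<\eps$. Hence $M=2^{nd}\ge c\,\eps^{-d/s}|\log\eps|^{-C}$, which proves (ii).
\end{proof}

\appendix
\section{Estimates for viscosity solutions}

The first estimate is due to Krylov and Safonov \cite{KS}. For viscosity solutions see \cite{Wang,CKS}.

\begin{thm}\label{thm:KS}
There are $\beta\in(0,1]$ and $C$, depending only on $d$ and $\Lambda$, with the following property. Let $w$ be continuous on $[-1,1]^d\times[-1,0]$. Suppose that both $w$ and $-w$ are viscosity subsolutions of $w_t-\cM(D^2w)-|\nabla w|=K$ in the interior, where $K\ge0$. Then
\[
\norm w_{C^\beta([-1/2,1/2]^d\times[-1/4,0])}\le C(\norm w+K).
\]
\end{thm}

\begin{thm}[\cite{CL,JK}]\label{thm:VV}
Let $H(x,t,\bp)$ be continuous, Lipschitz in $\bp$, and satisfy \eqref{eq:Hlip}. Let $u^\kappa$ solve $u_t+H(x,t,\nabla u)=\kappa\Delta u$ on $\bT^d\times[0,T]$, with an $\ell$-Lipschitz initial value that does not depend on $\kappa$. Then
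\[
\norm{u^\kappa-u^0}\le C(d,L,T)(1+\ell)\sqrt\kappa .
\]
\end{thm}

The dependence on $\ell$ can be read off from the usual doubling of variables. The penalty $e^{(2L+1)t}|x-y|^2/(2\delta)$ gives the bound $(\ell^2+L^2T)\delta/2+\kappa dTe^{(2L+1)T}/\delta$, and one takes $\delta=\sqrt\kappa/(1+\ell)$.

\section{VC dimension and metric entropy}

\begin{thm}[\cite{GJ}]\label{thm:GJ}
Consider a class of subsets of $\Real^M$ described by $k$ real parameters. Suppose that one algorithm decides membership from the point and the parameters, with at most $k'$ arithmetic operations and comparisons. Then the VC dimension of the class is at most $Ckk'$, with an absolute constant $C$.
\end{thm}

\begin{thm}[\cite{KT}]\label{thm:KT}
For $0<\eps\le1$, the set $\cS$ has an $\eps$-net in the supremum norm with at most $\exp(C\eps^{-d/s})$ elements.
\end{thm}

\end{document}
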